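\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Topological Reduction and Stability]{Topological Reduction Theorem and Stability for Integral Equations with Infinite Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the hypotheses of the center manifold theorem of Matsunaga, Murakami, Nagabuchi and Minh, we prove that an integral equation with infinite delay is H\"older conjugate, on a full neighborhood of the equilibrium, to the product of its central equation and the hyperbolic part of its linearization. The exponential weight in these hypotheses is necessary: for every subexponential weight there is a smooth scalar equation with no center manifold. For kernels with only finitely many moments we nevertheless construct a polynomial central equation and prove a stability reduction principle.
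\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behavior, near the zero solution, of the integral equation with infinite delay
\begin{align}
 x(t)=\int_{-\infty}^tK(t-s)x(s)\,ds+f(x_t). \tag{E}
\end{align}
Here $K$ is a measurable $m\times m$ matrix function and $x_t(\theta)=x(t+\theta)$ for $\theta\in\R^-:=(-\infty,0]$. The usual phase space is $X=L^1_\rho(\R^-;\C^m)$, with norm $\int_{-\infty}^0|\phi(\theta)|e^{\rho\theta}d\theta$ for some $\rho>0$, and the usual hypothesis is the following.
\begin{enumerate}
\item[(H)] $K(t)e^{\rho t}$ is integrable and essentially bounded on $\R^+:=[0,\infty)$, and $f\in C^1(X;\C^m)$ satisfies $f(0)=0$, $Df(0)=0$.
\end{enumerate}
Linearized stability in this setting is due to Diekmann and Gyllenberg \cite{DG}. Using the variation-of-constants formula of \cite{MMM}, Matsunaga, Murakami, Nagabuchi and Minh \cite[Theorems 5 and 6]{MMNM} constructed a local center manifold. In the absence of unstable roots they showed that it attracts exponentially, and that uniform asymptotic stability and instability pass to (E) from the ordinary differential equation on the manifold, the \emph{central equation}. Attraction with asymptotic phase, together with a reduction principle, was later obtained in \cite{MMN}. We answer two further questions. Does the central equation, with the linear part, determine the whole local dynamics? And is the exponential weight needed?

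\medskip
For ordinary differential equations the first question is settled by the theorem of Shoshitaishvili \cite{Sh} and Palmer \cite{Pa}, which contains both the Grobman--Hartman theorem and the reduction principle of Pliss \cite{Pl}. For semiflows the lack of backward solutions is an obstacle. Linearization is known for certain parabolic equations \cite{BL}. The results for delay equations that we know of concern hyperbolic equilibria, and give a conjugacy only on an attractor \cite{St} or on the unstable subspace \cite{BV,CE,Si}. With finite delay a full conjugacy can indeed fail. For $x(t)=(\int_{t-1}^tx(s)ds)^2$ in $L^1(-1,0)$, the linearized semigroup vanishes at time $1$, while positive solutions stay positive. We show that under (H) alone the full conjugacy holds. The proof adapts Palmer's method of comparing solutions on the whole line. The new point is that an infinite history can replace a backward orbit, although it does not solve the equation.

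The second question also arises for nonlocal equations on the line, where Faye and Scheel \cite[Section 5]{FS} point out that their center manifold theory relies on exponential localization. We show that for (E) the weight $e^{-\rho t}$ cannot be replaced by any subexponential weight. There may be no locally invariant graph over the center subspace, and the small periodic solutions may form an infinite-dimensional set. A reduction principle survives all the same. For example, if the critical roots are semisimple, $K$ has $q$ moments and $f$ is $C^q$ on a polynomially weighted space, then there is a central equation of degree $q$. Its stability passes to (E) whenever it persists under perturbations of size $\epsilon|z|^q$. This last result concerns bounded initial functions, and we do not claim that its number of moments is optimal.

\medskip
The paper is arranged as follows. Section 2 collects the facts we use. In Subsection 3.1 we prove the conjugacy theorem (Theorem \ref{T1}), and in Subsection 3.2 the necessity of the exponential weight (Theorem \ref{T2} and Proposition \ref{Pker}). Section 4 contains the reduction principle under moment conditions (Theorem \ref{T3}) and two applications. A lemma on the linear equation is proved in the Appendix.

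\section{Notation and Preparatory Results}

Derivatives are real Fr\'echet derivatives, and $C$ denotes constants that may change from line to line. We write $(K*x)(t)=\int_0^\infty K(s)x(t-s)ds$. A hat denotes the Laplace transform, and $\Delta(\lambda)=I-\hat K(\lambda)$. The zeros of $\det\Delta$ are called roots.

\subsection{Phase spaces and solutions}

A \emph{weight} is a positive, nonincreasing, integrable function $w$ on $\R^+$. Let $X_w$ be the Banach space of measurable functions on $\R^-$ with
$$\|\phi\|_w=\int_{-\infty}^0|\phi(\theta)|\,w(-\theta)\,d\theta<\infty .$$
For $w(t)=e^{-\rho t}$ this is $X$, and we write $\|\phi\|$. If $x_0\in X_w$ and $x$ is locally integrable on $\R^+$, then $t\mapsto x_t$ is continuous on $\R^+$, and
\begin{align}\label{seg}
 \|x_t\|_w\le\|x_0\|_w+\int_0^tw(t-s)|x(s)|\,ds .
\end{align}
The \emph{solution through} $\phi$ has $x_0=\phi$ and satisfies the equation for $t>0$. We always regard the history $\phi$ as part of the function $x$. An \emph{entire solution} satisfies the equation for all real $t$. If the right-hand side is globally Lipschitz on $X_w$, then by \eqref{seg} and the contraction principle the solution through $\phi$ exists for all $t>0$, is unique, and is continuous for $t>0$.

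\subsection{Decomposition of the phase space and the center manifold}

Assume (H), and let $T(t)$ be the solution semigroup of $x=K*x$ on $X$. We use three known facts. The first two are \cite[Theorems 2--4]{MMM}, restated in \cite[Theorems 1--3]{MMNM}. The third is \cite[Lemma 1 and Propositions 1, 3, 7]{MMNM}.

\smallskip
(F1) There is a $T(t)$-invariant splitting $X=E^s\oplus E^c\oplus E^u$ with bounded projections $\Pi^s,\Pi^c,\Pi^u$. The spaces $E^c$ and $E^u$ are finite-dimensional and belong to the roots with zero and positive real part. On them $T(t)$ extends to a group. For some $0<\varepsilon<\alpha$ and all $t\ge0$,
$$\|T(t)\Pi^s\|+\|T(-t)\Pi^u\|\le Ce^{-\alpha t},\qquad \|T(\pm t)\Pi^c\|\le Ce^{\varepsilon t}.$$
Necessarily $\alpha\le\rho$, since $\|T(t)\phi\|\ge e^{-\rho t}\|\phi\|$.

\smallskip
(F2) There are linear maps $\Gamma^n:\C^m\to X$ of norm at most $1$ such that, for continuous $p$, the solutions of $x=K*x+p$ starting at time $s$ satisfy
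\begin{align}\label{vcf}
 x_t=T(t-s)x_s+\lim_{n\to\infty}\int_s^tT(t-r)\Gamma^np(r)\,dr,\qquad t\ge s .
\end{align}
Conversely, an $X$-valued function satisfying this identity for all real $t\ge s$ consists of the segments of a continuous entire solution. We write $\Gamma$ in place of $\Gamma^n$ to indicate that the limit has been taken on a bounded interval.

\smallskip
Let $f_\delta$ be the cut-off of $f$ used in \cite[Section 3]{MMNM}. It is bounded and equals $f$ near $0$, and its global Lipschitz constant tends to $0$ with $\delta$. Let $(E_\delta)$ be equation (E) with $f_\delta$ in place of $f$, and let $U(t)$ be its semiflow. Fix $\eta\in(\varepsilon,\alpha)$, and let $\cS^c$ be the set of entire solutions of $(E_\delta)$ with $\sup_te^{-\eta|t|}\|x_t\|<\infty$.

\smallskip
(F3) For small $\delta$, the center manifold $W^c_\delta=\{x_0:x\in\cS^c\}$ is the graph of a Lipschitz map $E^c\to E^s\oplus E^u$. For $x\in\cS^c$ one has $\Pi^cx_t=\varphi^t(\Pi^cx_0)$, where $\varphi^t$ is the flow on $E^c$ of the central equation of $(E_\delta)$. Near $0$ this is the central equation of (E).

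\smallskip
There is $\omega>0$ such that two solutions $x,\tilde x$ of $(E_\delta)$, or two solutions of the linear equation, satisfy
\begin{align}\label{grow}
 \|x_t-\tilde x_t\|\le e^{\omega|t|}\|x_0-\tilde x_0\|\qquad\text{for all }t\in\R .
\end{align}
For $t\ge0$ this follows from \eqref{seg} and Gronwall's inequality. For $t\le0$ it holds because $\|\phi_t\|\le e^{\rho|t|}\|\phi\|$ for every $\phi\in X$.

Let $\mathcal X$ be the space of locally integrable $u:\R\to\C^m$ with $u_0\in X$. For $u\in\mathcal X$ and continuous $p$ put
$$\|u\|_\beta=\sup_{t\in\R}e^{-\beta t}\|u_t\|,\qquad |p|_\beta=\sup_{t\in\R}e^{-\beta t}|p(t)| .$$
The functions $u$ with $\|u\|_\beta<\infty$ form a Banach space.

\begin{Lem}\label{Lgreen}
Let $\sigma\in\{-1,1\}$, $\varepsilon<\sigma\beta<\alpha$ and $|p|_\beta<\infty$. Then $u=K*u+p$ has exactly one entire solution $u=\cG_\sigma p$ with $\|u\|_\beta<\infty$, and $\|u\|_\beta\le C_\beta|p|_\beta$. For given $\sigma$ this solution does not depend on $\beta$, and $\cG_\sigma$ commutes with translations.
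\end{Lem}

\begin{proof}
Let $\Pi'=\Pi^s$ if $\sigma=-1$ and $\Pi'=\Pi^s+\Pi^c$ if $\sigma=1$, and let $\Pi''=I-\Pi'$. By (F1), the improper integrals in
$$\int_{-\infty}^tT(t-r)\Pi'\Gamma p(r)\,dr-\int_t^\infty T(t-r)\Pi''\Gamma p(r)\,dr$$
converge, and this expression has norm at most $C_\beta|p|_\beta e^{\beta t}$. It satisfies \eqref{vcf} for all $t\ge s$, so (F2) gives the solution. If $u$ is an entire solution with $p=0$ and $\|u\|_\beta<\infty$, let $s\to-\infty$ in $\Pi'u_t=T(t-s)\Pi'u_s$, and $s\to\infty$ in $\Pi''u_t=T(t-s)\Pi''u_s$. This gives $u=0$. The remaining assertions are clear from the formula.
\end{proof}

\section{Topological Reduction Theorem for Integral Equations}

\subsection{Conjugacy in the whole phase space}

Our first result is the following.

\begin{Thm}\label{T1}
Assume {\rm(H)}. For every sufficiently small $\delta>0$ there is a homeomorphism $\cH=(\cH^c,\cH^s,\cH^u)$ of $X$ onto $E^c\times E^s\times E^u$ with these properties:
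\begin{enumerate}
\item[(i)] for all $\phi\in X$ and $t\ge0$,
$$\cH(U(t)\phi)=\big(\varphi^t(\cH^c\phi),\ T(t)\cH^s\phi,\ T(t)\cH^u\phi\big);$$
\item[(ii)] $\cH$ and $\cH^{-1}$ are H\"older continuous on bounded sets;
\item[(iii)] $\cH\phi=(\Pi^c\phi,0,0)$ for $\phi\in W^c_\delta$; in particular $\cH(0)=0$.
\end{enumerate}
The identity in {\rm(i)} holds for solutions of {\rm(E)} as long as they remain in the neighborhood of $0$ on which $f=f_\delta$.
\end{Thm}

\begin{Cor}
Assume {\rm(H)}.
\begin{enumerate}
\item[(i)] If there is no imaginary root, then {\rm(E)} is conjugate to its linearization on a neighborhood of $0$ in $X$.
\item[(ii)] Two equations with the same kernel are locally conjugate at $0$ whenever their central equations are.
\item[(iii)] If $E^u\ne\{0\}$, the zero solution of {\rm(E)} is unstable. If $E^u=\{0\}$, it is stable, uniformly asymptotically stable, or unstable if and only if the zero solution of the central equation is.
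\end{enumerate}
\end{Cor}

The corollary is immediate, since the properties in (iii) are local and are preserved by a conjugacy fixing $0$. Part (iii) contains \cite[Theorem 6]{MMNM}; compare also \cite{MMN}.

We prove the theorem by splitting off first the stable and then the unstable directions. Choose $\kappa>0$ with $\varepsilon<\eta-\kappa<\eta+\kappa<\alpha$. Take $\delta$ so small that (F3) holds and $C_\beta\operatorname{Lip}(f_\delta)\le1/2$ for the six numbers $\beta=\pm\eta$, $\pm\eta\pm\kappa$. For $u\in\mathcal X$, let $g(u)$ be the bounded continuous function $t\mapsto f_\delta(u_t)$.

Fix $\sigma\in\{-1,1\}$ and put
$$\mu(t)=e^{\sigma\eta t-\kappa|t|},\qquad \gamma=\frac{\kappa}{\kappa+\omega+\eta}.$$
Then $\mu(t)\ge e^{-\alpha|t|}$ for all $t$, and $\mu(t)\ge1$ for $\sigma t\ge0$. Since a minimum is at most a weighted geometric mean,
\begin{align}\label{interp}
 \min\big(de^{\omega|t|},\,B\mu(t)\big)\le B^{1-\gamma}d^\gamma e^{\sigma\eta t}\qquad(B,d\ge0).
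\end{align}

\begin{Lem}\label{Lfix}
Let $u\in\mathcal X$, and let $p$ be continuous with $|p|\le B\mu$. Then
\begin{align}\label{fix}
 v=\cG_\sigma\big[g(u+v)-g(u)+p\big]
\end{align}
has exactly one solution with $\|v\|_{\sigma\eta}<\infty$, and $\|v_t\|\le CB\mu(t)$. If $(\tilde u,\tilde p)$ is a second such pair and
$\|u_t-\tilde u_t\|+|p(t)-\tilde p(t)|\le de^{\omega|t|}$ on $\R$, then $\|v-\tilde v\|_{\sigma\eta}\le CB^{1-\gamma}d^\gamma$.
\end{Lem}

\begin{proof}
The right-hand side of \eqref{fix} is a contraction with constant $1/2$ for the norm $\|v\|_{\sigma\eta}$. It is also one for the stronger norm
$$\max\big(\|v\|_{\sigma\eta-\kappa},\|v\|_{\sigma\eta+\kappa}\big)=\sup_t\|v_t\|/\mu(t).$$
This proves the first assertion. Next, $v-\tilde v=\cG_\sigma[g(u+v)-g(u+\tilde v)]+\cG_\sigma r$, where
$$r=g(u+\tilde v)-g(u)-g(\tilde u+\tilde v)+g(\tilde u)+p-\tilde p .$$
Pairing the terms in two different ways gives $|r|\le CB\mu$ and $|r(t)|\le Cde^{\omega|t|}$. By \eqref{interp},
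$\|v-\tilde v\|_{\sigma\eta}\le2C_{\sigma\eta}|r|_{\sigma\eta}\le CB^{1-\gamma}d^\gamma$.
\end{proof}

Let $\cS\subset\mathcal X$ be the set of solutions of $(E_\delta)$ through arbitrary points of $X$. Let $\cS^{cu}$ be the set of entire solutions with $\|x_t\|=O(e^{\eta|t|})$ as $t\to-\infty$. Let $\cY^s$ and $\cY^u$ be the sets of solutions of the linear equation through points of $E^s$ and $E^u$. The elements of $\cY^u$ are entire, because $T(t)$ is a group on $E^u$. All these sets carry the metric $\|x_0-\tilde x_0\|$. Put
$$(\mathcal A,\mathcal B,\cY)=\begin{cases}(\cS,\ \cS^{cu},\ \cY^s)&\text{if }\sigma=-1,\\ (\cS^{cu},\ \cS^c,\ \cY^u)&\text{if }\sigma=1.\end{cases}$$

\begin{Prop}\label{Psplit}
The relation
\begin{align}\label{rel}
 |g(x)-g(\bar x)|_{\sigma\eta}<\infty,\qquad x=\bar x+y+\cG_\sigma\big[g(x)-g(\bar x)\big]
\end{align}
is a bijection between $x\in\mathcal A$ and $(\bar x,y)\in\mathcal B\times\cY$. It is H\"older continuous on bounded sets in both directions.
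\end{Prop}

\begin{proof}
\emph{Step 1: from $(\bar x,y)$ to $x$.} Put $u=\bar x+y$ and $p=g(u)-g(\bar x)$. The function $p$ is bounded, and $|p(t)|\le C\|y_0\|e^{-\alpha|t|}$ for $\sigma t\le0$. Hence $|p|\le C(1+\|y_0\|)\mu$. Relation \eqref{rel} says precisely that $v=x-u$ is the solution of \eqref{fix}, so it determines a unique $x\in\mathcal X$. By \eqref{grow} and Lemma \ref{Lfix}, $x_0$ is H\"older continuous in $(\bar x_0,y_0)$ on bounded sets. Moreover
\begin{align}\label{resid}
 x-K*x-g(x)=y-K*y .
\end{align}
Thus $x$ solves $(E_\delta)$ wherever $y$ solves the linear equation. Finally, \eqref{rel} implies
\begin{align}\label{phase}
 \|x_t-\bar x_t\|=O(e^{-\eta|t|})\qquad\text{as }\sigma t\to-\infty .
\end{align}
It follows that $x\in\mathcal A$ in both cases.

\emph{Step 2: $x$ determines $(\bar x,y)$.} Suppose that $\bar x$ and $\bar x+v$ belong to $\mathcal B$ and both satisfy \eqref{phase}. By \eqref{phase} at one end of the line and the definition of $\mathcal B$ at the other, $\|v\|_{\sigma\eta}<\infty$. By Lemma \ref{Lgreen}, $v$ solves \eqref{fix} with $u=\bar x$ and $p=0$. Hence $v=0$. Then \eqref{rel} determines $y$.

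\emph{Step 3: every $x\in\mathcal A$ occurs.} Let $\chi:\R\to[0,1]$ be continuous, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Put $u=\chi x$ if $\sigma=-1$ and $u=(1-\chi)x$ if $\sigma=1$. The function
$$p=K*u+g(u)-u$$
is continuous and vanishes for $t\le1$. For $t\ge2$ it is bounded by
$$C\|((1-\chi)x)_t\|\le Ce^{-\rho t}\|x_2\|.$$
This is direct if $\sigma=1$, and follows by subtracting the equation for $x$ if $\sigma=-1$. Since $|x(t)|\le C\|x_t\|$ for $t>0$, and $\alpha\le\rho$, we get $|p|\le C\|x_0\|\mu$.

Let $v$ solve \eqref{fix} and put $\bar x=u+v$. By the choice of $p$, this is an entire solution of $(E_\delta)$. As $\sigma t\to\infty$, $\|u_t\|$ stays bounded and $\|v_t\|=O(e^{\eta|t|})$. For $\sigma t\le0$ we have $\|x_t-\bar x_t\|\le C\|x_0\|\mu(t)$. Hence $\bar x\in\mathcal B$. Since $f_\delta$ is bounded, $p^*=g(x)-g(\bar x)$ satisfies
$$|p^*|\le C(1+\|x_0\|)\mu\quad\text{on }\R .$$
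Define $y=x-\bar x-\cG_\sigma p^*$. Then \eqref{resid} holds, so $y$ solves the linear equation for $t>0$ if $\sigma=-1$, and on $\R$ if $\sigma=1$. Also $\|y_t\|=O(e^{-\eta|t|})$ as $\sigma t\to-\infty$. Since $\eta>\varepsilon$, (F1) gives $y\in\cY$.

It remains to compare two solutions $x,\tilde x$ in a bounded set, with $d=\|x_0-\tilde x_0\|$. For $t>0$ the equation gives $|x(t)-\tilde x(t)|\le C\|x_t-\tilde x_t\|$. So \eqref{grow} yields
$$\|u_t-\tilde u_t\|+|p(t)-\tilde p(t)|\le Cde^{\omega|t|}.$$
By Lemma \ref{Lfix}, the two values of $\bar x_0$ differ by at most $Cd^\gamma$. By \eqref{grow} again, $|p^*(t)-\tilde p^*(t)|\le Cd^\gamma e^{\omega|t|}$. This difference is also at most $C\mu(t)$. Now \eqref{interp} and Lemma \ref{Lgreen} give $\|y_0-\tilde y_0\|\le Cd^{\gamma^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Identify $X$ with $\cS$. Proposition \ref{Psplit}, applied with $\sigma=-1$ and then with $\sigma=1$, gives bijections
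$$\cS\longrightarrow\cS^{cu}\times\cY^s\longrightarrow\cS^c\times\cY^s\times\cY^u,\qquad x\mapsto(x^c,y^s,y^u).$$
Define $\cH(x_0)=(\Pi^cx^c_0,\,y^s_0,\,y^u_0)$. By the proposition and (F3), $\cH$ is a bijection satisfying (ii). For $t\ge0$, the translation $u\mapsto u(\cdot+t)$ maps each of these solution sets into itself and preserves \eqref{rel}. This proves (i). If $x\in\cS^c$, then \eqref{rel} holds with $\bar x=x$ and $y=0$ for both values of $\sigma$. This proves (iii).
\end{proof}

\subsection{Necessity of the exponential weight}

The analogue of (H) for a general weight is $\|K(t)\|\le Cw(t)$ and $f\in C^1(X_w;\C^m)$, with $f(0)=0$ and $Df(0)=0$. If $\limsup_{t\to\infty}t^{-1}\log w(t)<0$, such an equation satisfies (H) on $L^1_\rho\subset X_w$ for small $\rho$. In this subsection we fix any weight that is \emph{subexponential}:
$$\lim_{t\to\infty}t^{-1}\log w(t)=0 .$$
Examples are $(1+t)^{-k}$ with $k>1$, and $\exp(-t/\log(e+t))$. For each $\kappa\in(0,1]$ there is $C_\kappa\ge1$ with $1/w(t)\le C_\kappa e^{\kappa t}$.

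Consider the scalar equation
\begin{align}\label{ex}
 x(t)=\int_{-\infty}^te^{-(t-s)}x(s)\,ds+f(x_t),\qquad x(t)\in\C .
\end{align}
Its kernel is bounded by $Cw$, and $\Delta(\lambda)=\lambda/(1+\lambda)$ has only the simple root $0$. For $\tau\ge0$ define a functional on $X_w$ by
\begin{align}\label{Lam}
 \Lambda_\tau\phi=\int_{-\infty}^{-\tau}e^{\theta+\tau}\phi(\theta)\,d\theta;\qquad\text{then}\quad\|\Lambda_\tau\|\le C_\kappa e^{\kappa\tau}.
\end{align}
The center subspace consists of the constants, and the projection onto it is $\Lambda_0$. With $z(t)=\Lambda_0x_t$ we have $\Lambda_\tau x_t=z(t-\tau)$ and $x=z+z'$. Thus \eqref{ex} reads $z'=f(x_t)$.

\begin{Thm}\label{T2}
For every subexponential weight $w$ there is $f\in C^\infty(X_w;\C)$, whose derivatives of all orders $k\ge0$ are bounded and vanish at $0$, such that \eqref{ex} has the following properties.
\begin{enumerate}
\item[(i)] The zero solution is stable in $X_w$.
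\item[(ii)] There is no local center manifold. More precisely, let $F$ be any map from a disc $\{|\zeta|<r\}$ to $\ker\Lambda_0$ with $F(\zeta)\to0$ as $\zeta\to0$, and let $W=\{\zeta+F(\zeta):|\zeta|<r\}$. Then there is no neighborhood $\Omega$ of $0$ such that solutions starting in $W$ remain in $W$ as long as they remain in $\Omega$.
\item[(iii)] For every $N\ge1$ and $r>0$, the set of initial segments of periodic entire solutions with $\sup|x|<r$ contains a homeomorphic copy of $[-1,1]^N$.
\end{enumerate}
\end{Thm}

By (iii) and invariance of domain, no finite-dimensional manifold contains all small periodic orbits.

In the construction a radial variable is periodically contracted and then expanded by an exponentially large factor. While it is small, a weak delayed feedback overwrites it. Periodic contraction is used in a related spirit in the counterexamples to inertial manifolds in \cite{EKZ}.

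\begin{proof}
\emph{The nonlinearity.} Choose smooth $1$-periodic functions $h,\beta\ge0$ with
$$h=1\text{ on }[-\tfrac18,\tfrac18],\quad h=0\text{ on }[\tfrac14,\tfrac34],\quad \beta=0\text{ on }[\tfrac18,\tfrac78],\quad\int_0^1\beta=1 .$$
Choose a smooth $\chi$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Choose integers $1\le N_n\le n$, $n\ge1$, such that every positive integer occurs infinitely often. For $\zeta\ne0$ put
$$\vartheta=\frac{\arg\zeta}{2\pi},\qquad Y_n(\zeta)=\log|\zeta|+5n,\qquad Y_n^*=\chi(Y_n)Y_n .$$
With parameters $\epsilon=\epsilon_n\in(0,1)$ and $\ell=\ell_n\ge8$, define
\begin{align*}
F_n(\zeta,\zeta_1,\zeta_2)=\chi(Y_n(\zeta))\,\zeta\,\Big\{&\frac{2\pi i}{\ell}-\epsilon h'(\vartheta)Y_n(\zeta)\\
&-\frac{e^{-\epsilon\ell}}{\ell}\,\beta(\vartheta)\big(Y^*_n(\zeta_1)+Y^*_n(\zeta_2)\big)\Big\}.
\end{align*}
With the cut-off factors extended by zero, $F_n$ is smooth on $\C^3$ and has bounded derivatives. Put
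$$\tau_{n,1}=(N_n-\tfrac12)\ell_n,\qquad \tau_{n,2}=\tfrac12\ell_n,\qquad
f_n(\phi)=F_n(\Lambda_0\phi,\Lambda_{\tau_{n,1}}\phi,\Lambda_{\tau_{n,2}}\phi).$$
By \eqref{Lam}, the derivatives of $f_n$ of orders $0,\dots,n$ are bounded by
\begin{align}\label{small}
 M_n\big(\ell^{-1}+\epsilon+e^{-\epsilon\ell}(C_\kappa e^{\kappa n\ell})^n\big),
\end{align}
where $M_n$ does not depend on $\epsilon$, $\ell$, $\kappa$. Choose $\epsilon$ small, then $\kappa=\epsilon/(2n^2)$, and then $\ell$ large, so that \eqref{small} is at most $2^{-n}$. Then $f=\sum_nf_n$ converges uniformly with all its derivatives. Each $f_n$ vanishes near $0$, so all derivatives of $f$ vanish at $0$.

\emph{Proof of} (i). The term $f_n(x_t)$ vanishes unless $z(t)$ lies in the annulus $|Y_n|<2$. These annuli are separated by open annuli in which $z'=0$, and which $z$ therefore cannot cross. If $|z(0)|<e^{2-5n}$, it follows that $|x(t)|\le e^{2-5n}+2^{-n}$ for all $t>0$. Now use \eqref{seg}.

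\emph{Proof of} (iii). Fix $n$ and write $N=N_n$, $\tau_i=\tau_{n,i}$. We look for solutions $x=z+z'$ with
$$z(t)=\exp\big(-5n+y(t)+2\pi it/\ell\big),\qquad y(t)=e^{-\epsilon\ell h(t/\ell)}u(t),$$
where $u$ is real and $|u|\le1$. Since $h=1$ on the support of $\beta$, the equation $z'=f(x_t)$ becomes
\begin{align}\label{ueq}
 u'(t)=-\ell^{-1}\beta(t/\ell)\big(y(t-\tau_1)+y(t-\tau_2)\big).
\end{align}
Given $(A_0,\dots,A_{N-1})\in[-1,1]^N$, extend it to $\mathbb Z$ by $A_j=-A_{j-N}$. Define a smooth function $u$ by
\begin{alignat*}{2}
u(t)&=A_j&\quad&\text{for }j+\tfrac18\le t/\ell\le j+\tfrac78,\\
u'(t)&=\ell^{-1}\beta(t/\ell)(A_j-A_{j-1})&&\text{for }|t/\ell-j|\le\tfrac18 .
\end{alignat*}
Then $|u|\le1$, and $y(t)=A_j$ for $j+\frac14\le t/\ell\le j+\frac34$. For $|t/\ell-j|\le\frac18$ we therefore have
$$y(t-\tau_1)=A_{j-N}=-A_j,\qquad y(t-\tau_2)=A_{j-1}.$$
So \eqref{ueq} holds on $\R$. We obtain an entire solution of period $2N\ell$ with $|x|\le e^{1-5n}+2^{-n}$. It depends continuously on $(A_j)$ in the supremum norm. Its segment $x_0$ determines $z$ on $\R^-$, and hence $(A_j)$. Since each $N$ occurs for arbitrarily large $n$, (iii) follows.

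\emph{Proof of} (ii). Suppose that $W$ and $\Omega$ exist. Take a large $n$ with $N_n=1$, and let $z^\pm$ be the functions just constructed with $A_0=\pm1$. Put $t_0=\ell/4$, so that $z^+(t_0)\ne z^-(t_0)$. Let $x^\pm$ be the solutions that start at time $t_0$ from the points of $W$ above $z^\pm(t_0)$. By (i), for large $n$ their segments remain in $\Omega$, and hence in $W$.

Both delays equal $\ell/2$. For $t\ge t_0$, the factor $\beta(t/\ell)$ is nonzero only if $t-\ell/2>t_0$. Hence continuing the given history by $z^\pm+(z^\pm)'$ produces a solution, whatever the values of $z$ before $t_0$. By uniqueness, $\Lambda_0x^\pm_t=z^\pm(t)$ for $t\ge t_0$.

Since $y^-=-y^+$ and $y^+$ changes sign, there is $t_1>t_0$ with $z^+(t_1)=z^-(t_1)$. As $W$ is a graph, $x^+_{t_1}=x^-_{t_1}$. Applying $\Lambda_{t_1-t_0}$ gives $z^+(t_0)=z^-(t_0)$, a contradiction.
\end{proof}

In this example the slow decay is in $f$. The kernel alone can also destroy finite-dimensionality.

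\begin{Prop}\label{Pker}
For every subexponential weight $w$ there is an equation {\rm(E)} with $m=3$ that has property {\rm(iii)} of Theorem \ref{T2} and satisfies
$$\|K(t)\|\le Cw(t),\qquad \det\Delta(\lambda)=\frac{\lambda}{1+\lambda},\qquad f\in C^\infty(L^1_1;\C^3),$$
with all derivatives of $f$ vanishing at $0$.
\end{Prop}

\begin{proof}
We choose the parameters anew. Put $c_n=e^{-\epsilon_n\ell_n/(2n)}$, and adjoin to \eqref{ex} the two linear equations
$$v_i(t)=\sum_nc_n\Lambda_{\tau_{n,i}}x_t,\qquad i=1,2.$$
Then $\Delta$ is triangular, with the stated determinant. Let $\mu_n=\int_0^1e^{-2\pi\sqrt{-1}\,s/\ell_n}ds$, so that $|\mu_n|\ge\frac12$. For a history $(\phi,\psi_1,\psi_2)$, replace the argument $\Lambda_{\tau_{n,i}}\phi$ of $F_n$ by
$$\Theta_{n,i}=\frac1{c_n\mu_n}\int_0^1\Big(\psi_i(-s)-\sum_{j<n}c_j\Lambda_{\tau_{j,i}+s}\phi-\sum_{j>n}c_j\Lambda_s\phi\Big)ds .$$
If all $c_j\le2^{-j}$, this functional has norm at most $M_n'/c_n$ on $L^1_1$, where $M'_n\ge1$ depends only on $\ell_1,\dots,\ell_{n-1}$. The last term in the parentheses in \eqref{small} is then replaced by $(M_n')^ne^{-\epsilon\ell/2}$.

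So we can choose successively $\epsilon_n$ small and $\ell_n$ a large integer such that:
\begin{itemize}
\item the derivatives of the new $f_n$ up to order $n$ are at most $2^{-n}$;
\item $c_n$ and $c_n\|\Lambda_{\tau_{n,i}}\|$ are at most $2^{-n}$, which is possible by \eqref{Lam};
\item $\ell_n/2$ is a multiple of $2N_j\ell_j$ for all $j<n$.
\end{itemize}
The first two conditions give the assertions on $f$ and $K$.

Take a periodic function $x$ of the $n$-th family, and define $v_1,v_2$ by their equations. They are periodic, and $|v_i|\le\sup|z|$. By the third condition, $z(t-\tau_{j,i})=z(t)$ for $j>n$. Hence at time $t$
$$\Theta_{n,i}=\mu_n^{-1}\int_0^1z(t-\tau_{n,i}-s)\,ds .$$
If $\beta(t/\ell_n)\ne0$, then $y$ is constant on $[t-\tau_{n,i}-1,\,t-\tau_{n,i}]$, because $\ell_n\ge8$. In that case $\Theta_{n,i}=z(t-\tau_{n,i})$. So $(x,v_1,v_2)$ is a solution, and (iii) follows as before.
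\end{proof}

\section{Stability via a Central Equation without Exponential Weight}

In this section $K$, $f$ and $x$ are real. A complex equation is treated as a real one of twice the size. Fix integers $\nu\ge1$ and $q\ge2\nu$. In place of (H) we assume the following.
\begin{enumerate}
\item[(M1)] $\int_0^\infty(1+t)^q\|K(t)\|\,dt<\infty$.
\item[(M2)] The roots in $\operatorname{Re}\lambda\ge0$ form a finite nonempty subset of the imaginary axis. At each of them, say $\lambda_0$, we have $\|\Delta(\lambda)^{-1}\|=O(|\lambda-\lambda_0|^{-\nu})$ as $\lambda\to\lambda_0$ in this half-plane.
\item[(M3)] For some weight $w$ with $\int_0^\infty(1+t)^{q-\nu}w(t)dt<\infty$ and some integer $N\ge q/\nu$, we have $f\in C^N(X_w;\R^m)$, $f(0)=0$ and $Df(0)=0$.
\end{enumerate}
The case $\nu=1$ is that of semisimple roots. The kernel may be unbounded.

We use initial functions $\phi\in L^\infty(\R^-)$ of small norm. By the contraction principle on short intervals, the solution is unique and can be continued as long as it stays small. The zero solution is \emph{stable} if small initial functions give global solutions and $\sup_{t>0}|x(t)|\to0$ as $\|\phi\|_\infty\to0$. It is \emph{uniformly asymptotically stable} if, in addition, $x(t)\to0$ as $t\to\infty$, uniformly for $\phi$ in a ball about $0$.

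Deciding critical cases by a finite expansion is classical for finite delay \cite{Ha}, and linear Volterra equations with critical roots and moment conditions are studied in \cite{JSW}. By Theorem \ref{T2}, we cannot pass through an invariant manifold here.

\subsection{The polynomial central equation}

The following lemma replaces the decomposition of the phase space. It is proved in the Appendix.

\begin{Lem}\label{Llin}
There are real matrices $G$, $H$, $M$ of sizes $d\times d$, $d\times m$, $m\times d$, and kernels $\Psi$, $R$ with $\int_0^\infty(1+t)^{q-\nu}(\|\Psi\|+\|R\|)\,dt<\infty$, such that the following hold. Write $\cR h=h+R*h$.
\begin{enumerate}
\item[(i)] $G$ has imaginary spectrum and Jordan blocks of size at most $\nu$, and the pair $(G,H)$ is controllable.
\item[(ii)] If $x\in L^\infty(-\infty,t_1)$, $z=\Psi*x$ and $p=x-K*x$, then
$$z'=Gz+Hp,\qquad x=\cR(Mz+p).$$
\item[(iii)] Every bounded pair $(z,p)$ on $\R^-$ with $z'=Gz+Hp$ arises in this way from $x=\cR(Mz+p)$.
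\end{enumerate}
\end{Lem}

Put $k(s)=w(s)+\int_0^sw(r)\|R(s-r)\|dr$. By Fubini's theorem, for functions $h$ on $\R^-$,
\begin{align}\label{k}
 \|\cR h\|_w\le\int_0^\infty k(s)|h(-s)|\,ds,\qquad \int_0^\infty(1+s)^{q-\nu}k(s)\,ds<\infty .
\end{align}

In real Jordan coordinates, $\R^d$ is an orthogonal sum $Z_0\oplus\dots\oplus Z_{\nu-1}$, and $G=G_0+G_1$. Here $G_0$ is skew-symmetric and preserves each $Z_j$, while $G_1Z_j\subset Z_{j-1}$, with $Z_{-1}=\{0\}$. We give the coordinates of $Z_j$ the degree $\nu+j$, and \emph{degree} will always mean this weighted degree. If $z$ has components $z^{(j)}\in Z_j$, put
$$[z]=\max_j|z^{(j)}|^{1/(\nu+j)} .$$
Then $|z|\le C[z]^\nu$ for $[z]\le1$. For $\nu=1$ we have $[z]=|z|$ and the ordinary degree.

\begin{Lem}\label{Lslow}
For every $C_0$ there is $A>0$ with the following property. If $z'=Gz+Hp$, with real or complex values, then $|(1/[z])'|\le A$ at almost every time at which $0<[z]\le1$ and $|p|\le C_0[z]^{2\nu}$.
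\end{Lem}

\begin{proof}
Since $G_0$ is skew-symmetric and $\nu+j+1\le2\nu$, the derivative of $|z^{(j)}|$ is bounded in modulus by $C[z]^{\nu+j+1}$. Almost everywhere, $[z]'$ is the derivative of a term $|z^{(j)}|^{1/(\nu+j)}$ that attains the maximum. Hence $|[z]'|\le C[z]^2$.
\end{proof}

Let $P:\R^d\to\R^m$ be a polynomial whose monomials have degree at least $2\nu$. Equivalently, $P$ has no constant or linear terms. Let $\zeta(s;\xi)$ solve
$$\zeta'=G\zeta+HP(\zeta),\qquad\zeta(0)=\xi,$$
and put $h(s;\xi)=M\zeta+P(\zeta)$. By Lemma \ref{Lslow}, there is $c_1\in(0,\frac18]$ such that, also for complex $\xi$, the solution exists and satisfies
\begin{align}\label{zeta}
 [\zeta(s;\xi)]\le2[\xi]\qquad\text{if }(1+|s|)[\xi]\le2c_1 .
\end{align}
Let $h_n(s;\xi)$, $n\ge\nu$, be the part of degree $n$ of the Taylor series of $h(s;\cdot)$. Replace each $\xi^{(j)}$ by $\lambda^{\nu+j}\xi^{(j)}$. By \eqref{zeta}, $h$ becomes a holomorphic function of $\lambda$ in the disc $|\lambda|(1+|s|)[\xi]<2c_1$, bounded by $C(1+|s|)^{-\nu}$. Its Taylor coefficients are the $h_n$. Cauchy's estimates give
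\begin{align}
 |h_n(s;\xi)|&\le C_n(1+|s|)^{n-\nu}[\xi]^n,\label{c1}\\
 \Big|h(s;\xi)-\sum_{n=\nu}^{q-\nu}h_n(s;\xi)\Big|&\le C(1+|s|)^{q-2\nu+1}[\xi]^{q-\nu+1},\label{c2}
\end{align}
the latter for $(1+|s|)[\xi]\le c_1$. By \eqref{k} and \eqref{c1},
$$\Xi_P(\xi)=\sum_{n=\nu}^{q-\nu}\cR h_n(\cdot\,;\xi)$$
is a polynomial with values in $X_w$, and $\|\Xi_P(\xi)\|_w=O([\xi]^\nu)$ as $\xi\to0$. It plays the role of an approximate center manifold.

\begin{Lem}\label{LP}
There is exactly one polynomial $P$, with monomials of degrees between $2\nu$ and $q$, such that
\begin{align}\label{inv}
 f(\Xi_P(\xi))=P(\xi)+o([\xi]^q)\qquad\text{as }\xi\to0 .
\end{align}
\end{Lem}

\begin{proof}
Since $\nu N\ge q$, we may replace $f$ in \eqref{inv} by its Taylor polynomial of order $N$. This starts with quadratic terms. So the part of degree $n$ on the left involves only the $h_j$ with $j\le n-\nu$.

If two polynomials $P$ agree up to degree $j$, then by \eqref{zeta} and Gronwall's inequality the corresponding functions $h$ differ by $O([\xi]^{j+1})$ for each fixed $s$. So $h_j$ involves only the parts of $P$ of degree at most $j$. Therefore \eqref{inv} is a recursion, which determines the parts of $P$ of degrees $2\nu,\dots,q$ one after another.
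\end{proof}

From now on $P$ is this polynomial. We call $z'=Gz+HP(z)$ the \emph{central equation of degree $q$}, and consider its perturbations
\begin{align}
 z'=Gz+H\big(P(z)+u(t)\big),\qquad |u(t)|\le\epsilon[z(t)]^q. \tag{$CE_\epsilon$}
\end{align}
A solution of $(CE_\epsilon)$ is an absolutely continuous function $z$ that satisfies this almost everywhere for some measurable $u$. Stability properties of $(CE_\epsilon)$ are understood uniformly over all its solutions.

\subsection{The reduction principle}

\begin{Thm}\label{T3}
Assume {\rm(M1)--(M3)}.
\begin{enumerate}
\item[(i)] If the zero solution of $(CE_\epsilon)$ is stable for some $\epsilon>0$, then so is the zero solution of {\rm(E)}. The same holds for uniform asymptotic stability.
\item[(ii)] Suppose there are $\epsilon,r>0$ and points $\xi$ arbitrarily close to $0$ such that no solution of $(CE_\epsilon)$ with $z(0)=\xi$ satisfies $[z(t)]\le r$ for all $t\ge0$. Then the zero solution of {\rm(E)} is unstable.
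\end{enumerate}
\end{Thm}

The proof rests on an alternative. Either $[z]$ stays below a barrier that decays like $1/t$, or it crosses the barrier once and $z$ solves $(CE_\epsilon)$ from then on.

Choose $C_0$ with $|P(z)|+[z]^q\le C_0[z]^{2\nu}$ for $[z]\le1$, and take $A$ from Lemma \ref{Lslow}. For a solution $x$ of (E), define $z$ and $p$ as in Lemma \ref{Llin}(ii), so that $p(t)=f(x_t)$ for $t>0$. Given $b_0>0$, put
$$b(t)=\frac1{b_0^{-1}+At},\qquad a(t)=\max\big([z(t)],b(t)\big),\qquad u=p-P(z).$$
For $0<\epsilon\le1$ consider the inequality
\begin{align}\label{boot}
 |u(t)|\le\epsilon\,a(t)^q .
\end{align}
On an interval where $a\le1$ and \eqref{boot} holds almost everywhere, Lemma \ref{Lslow} gives
\begin{align}\label{slow}
 |(1/a)'|\le A=(1/b)'\qquad\text{almost everywhere}.
\end{align}

\begin{Prop}\label{Pboot}
There is $c\in(0,1/(2A)]$ such that for each $\epsilon\in(0,1]$ there is $a_*>0$ with the following property. Let $x$ solve {\rm(E)} on $(0,t_1)$, with $|z|,|p|\le1$ on $\R^-$, and put $t_-=-c/a(0)$. If $a\le a_*$ on $[t_-,t_1)$ and \eqref{boot} holds almost everywhere on $[t_-,0]$, then \eqref{boot} holds on $(0,t_1)$.
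\end{Prop}

\begin{proof}
We require $a_*\le c\le c_1/2$. Note that $0<b\le2b_0$ on $[t_-,\infty)$. Let $t\in[0,t_1)$ be such that \eqref{boot} holds almost everywhere on $[t_-,t]$. We show that
\begin{align}\label{goal}
 |f(x_t)-P(z(t))|\le\tfrac12\epsilon\,a(t)^q .
\end{align}
Both sides are continuous on $[0,t_1)$, so this proves the proposition.

Write $\bar a=a(t)$, $\tau=c/\bar a$ and $\xi=z(t)$. By \eqref{slow}, $\tau\le c/a(0)+cAt$, so $t-\tau\ge t_-$. By \eqref{slow} again, $a\le2\bar a$ on $[t-\tau,t]$. For $s\in[-\tau,0]$ we have $(1+|s|)\bar a\le2c\le c_1$. Hence \eqref{zeta} and \eqref{c2} apply on this interval.

Put $D(s)=z(t+s)-\zeta(s;\xi)$. Both terms are $O(\bar a^\nu)$, so the values of $P$ at them differ by at most $C\bar a^\nu|D(s)|$. Since $D(0)=0$ and $\|e^{sG}\|\le C(1+|s|)^{\nu-1}$, variation of constants gives
$$\max_{[s,0]}|D|\le C(1+|s|)^\nu\Big(\bar a^\nu\max_{[s,0]}|D|+\bar a^q\Big),\qquad -\tau\le s\le0 .$$
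Here $C$ does not depend on $c$ or $\epsilon$. Fix $c$ so small that $C(2c)^\nu\le\frac12$. Then $|D(s)|\le C(1+|s|)^\nu\bar a^q$, and therefore
$$|(Mz+p)(t+s)-h(s;\xi)|\le C(1+|s|)^\nu\bar a^q,\qquad-\tau\le s\le0 .$$

For $s<-\tau$ we use only that $(Mz+p)(t+s)$ is bounded by a fixed constant. Lemma \ref{Llin}(ii), together with \eqref{k}, \eqref{c1} and \eqref{c2}, yields
\begin{align*}
\|x_t-\Xi_P(\xi)\|_w\le{}&C\int_0^\tau k(s)\big((1+s)^\nu\bar a^q+(1+s)^{q-2\nu+1}\bar a^{q-\nu+1}\big)ds\\
&+C\int_\tau^\infty k(s)\Big(1+\sum_{n=\nu}^{q-\nu}(1+s)^{n-\nu}\bar a^n\Big)ds .
\end{align*}
The first integral is $O(\bar a^{q-\nu+1})$, because $\nu$ and $q-2\nu+1$ are at most $q-\nu$. In the second we have $(1+s)\bar a\ge c$, so it is at most
$$C\bar a^{q-\nu}\int_{c/\bar a}^\infty(1+s)^{q-\nu}k(s)\,ds=o(\bar a^{q-\nu}).$$
In particular $\|x_t\|_w=O(\bar a^\nu)$. Since $f$ is $C^2$ and $Df(0)=0$, we conclude that
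$$|f(x_t)-f(\Xi_P(\xi))|\le C\bar a^\nu\|x_t-\Xi_P(\xi)\|_w=o(\bar a^q).$$
With \eqref{inv} this gives $|f(x_t)-P(\xi)|=o(\bar a^q)$ as $\bar a\to0$, uniformly in $x$, $t$ and $b_0$. So \eqref{goal} holds if $a_*$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume $\epsilon\le1$.

(i) Let $r\le a_*$ be small. Choose $b_0<r/2$ such that solutions of $(CE_\epsilon)$ starting in $[z]\le b_0$ remain in $[z]\le r/2$. If $\|\phi\|_\infty$ is small enough, then on $\R^-$ we have
$$|z|,|p|\le1,\qquad[z]\le b_0,\qquad|u|\le\epsilon b_0^q .$$
On $[t_-,0]$ we then have $a=b\in[b_0,2b_0]$, and \eqref{boot} holds.

Let $[0,t_1)$ be the maximal interval on which the solution exists and $a<r$. By Proposition \ref{Pboot}, \eqref{boot} and \eqref{slow} hold there. Thus $1/a-1/b$ is nonincreasing, and it vanishes at $0$. So there is $t_0\in[0,t_1]$ such that $a=b$ before $t_0$ and $a=[z]>b$ after $t_0$.

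If $t_0<t_1$, then $[z(t_0)]=b(t_0)\le b_0$, and by \eqref{boot} $z$ solves $(CE_\epsilon)$ on $[t_0,t_1)$. In every case $a\le r/2$ on $[0,t_1)$. By Lemma \ref{Llin}(ii), $|x|\le Cr^\nu$ there. Hence $t_1=\infty$, and the zero solution is stable.

Now let $(CE_\epsilon)$ be uniformly asymptotically stable. Fix $r$ and $b_0$ as above, with $b_0$ so small that $\{[z]\le b_0\}$ is uniformly attracted. Given $r'>0$, choose $T_1$ such that solutions of $(CE_\epsilon)$ starting in $[z]\le b(T_1)$ remain in $[z]\le r'$, and $b(T_1)\le r'$. Choose $T_2$ such that those starting in $[z]\le b_0$ satisfy $[z]\le r'$ after time $T_2$. Whether $t_0\ge T_1$ or $t_0<T_1$, we get $a(t)\le r'$ for $t\ge T_1+T_2$. So $z$ and $p$ tend to zero uniformly in $\phi$. Since $R$ is integrable, so does $x=\cR(Mz+p)$.

(ii) Let $\xi$ be one of the given points, and put $b_0=[\xi]/2$ and $t_-=-c/[\xi]$. On $[t_-,0]$ set $z=\zeta(\cdot\,;\xi)$ and $p=P(z)$. By controllability, extend this pair to a solution of $z'=Gz+Hp$ on $\R^-$ that vanishes before $t_--1$ and satisfies $|z|+|p|\le C[\xi]^\nu$. By Lemma \ref{Llin}(iii), it comes from an initial function $\phi$ with $\|\phi\|_\infty\le C[\xi]^\nu$.

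Suppose that the zero solution of (E) is stable. For small $\xi$, the solution through $\phi$ is then global, and $a\le\min(a_*,r)$ on $[t_-,\infty)$. Since $u=0$ on $[t_-,0]$, Proposition \ref{Pboot} applies. As $a(0)>b(0)$, \eqref{slow} gives $a=[z]$ for all $t\ge0$. So $z$ solves $(CE_\epsilon)$ on $\R^+$ with $z(0)=\xi$ and $[z]\le r$. This contradicts the hypothesis.
\end{proof}

We close with the two basic critical cases. In both, $\nu=1$ and $q=3$, so we assume
$$\int_0^\infty(1+t)^3\|K(t)\|dt<\infty,\qquad\int_0^\infty(1+t)^2w(t)dt<\infty,$$
and $f\in C^3(X_w;\R^m)$ with $f(0)=0$, $Df(0)=0$. The first case is a counterpart, without exponential decay, of the scalar example in \cite[Proposition 9]{MMNM}.

\begin{Prop}
{\rm(i)} Let $m=1$, $K\ge0$ and $\int_0^\infty K=1$. Put $\gamma_j=D^jf(0)(\mathbf 1,\dots,\mathbf 1)$, where $\mathbf 1$ is the constant function, and suppose that $\gamma_2=0$. The zero solution of {\rm(E)} is uniformly asymptotically stable if $\gamma_3<0$, and unstable if $\gamma_3>0$.

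{\rm(ii)} Suppose that the only roots in $\operatorname{Re}\lambda\ge0$ are a pair of simple nonzero imaginary roots. Let $l$ be the first Lyapunov coefficient of the planar central equation of degree $3$. The zero solution of {\rm(E)} is uniformly asymptotically stable if $l<0$, and unstable if $l>0$.
\end{Prop}

\begin{proof}
(i) The only root in $\operatorname{Re}\lambda\ge0$ is $0$, and $\Delta(\lambda)\sim m_1\lambda$ with $m_1=\int_0^\infty tK(t)dt>0$. In the Appendix we may take $G=0$ and $H=1$. Then $\hat\Psi(0)=m_1$, and $\cR$ maps the constant $M\xi$ to the constant $\xi/m_1$. Since $\gamma_2=0$, the quadratic part of $P$ vanishes, and so does $h_2$. Hence $\Xi_P(\xi)=\xi\mathbf 1/m_1$ and $P(\xi)=\gamma_3\xi^3/(6m_1^3)$. Apply Theorem \ref{T3} with $\epsilon<|\gamma_3|/(6m_1^3)$.

(ii) Up to a positive normalization of $l$, there is a polynomial $V(z)=|z|^2+O(|z|^3)$ whose derivative along the central equation is $l|z|^4+O(|z|^5)$. The perturbation in $(CE_\epsilon)$ changes this derivative by $O(\epsilon|z|^4)$. So Theorem \ref{T3} applies for small $\epsilon$.
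\end{proof}

\section{Appendix}

Here we prove Lemma \ref{Llin}. We use two standard results.

The first is from linear control theory \cite[Chapters 5 and 6]{So}. A real rational matrix function vanishing at infinity has a minimal real realization $Q(\lambda-G)^{-1}H$, with $(G,H)$ controllable and $(Q,G)$ observable. The eigenvalues of $G$ are the poles, and the sizes of its Jordan blocks do not exceed their orders. There is a real $M$ such that $G-HM$ has its spectrum in $\operatorname{Re}\lambda<0$.

The second is the weighted Paley--Wiener theorem \cite[Section 4.4]{GLS}. If $\int_0^\infty(1+t)^j\|K_1\|dt<\infty$ and $I-\hat K_1(\lambda)$ is invertible for $\operatorname{Re}\lambda\ge0$, then $x\mapsto x-K_1*x$ has the inverse $h\mapsto h+R*h$, where $\int_0^\infty(1+t)^j\|R\|dt<\infty$.

\begin{proof}[Proof of Lemma \ref{Llin}]
Throughout, $\operatorname{Re}\lambda\ge0$. Let $\Delta_0$ be the Taylor polynomial of $\Delta$ of order $2\nu$ at a root $\lambda_0$. By (M1), $\Delta-\Delta_0=o(|\lambda-\lambda_0|^{2\nu})$. By (M2), it follows that $\Delta_0^{-1}=O(|\lambda-\lambda_0|^{-\nu})$ and
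$$\Delta^{-1}-\Delta_0^{-1}=\Delta^{-1}(\Delta_0-\Delta)\Delta_0^{-1}=o(1).$$
Add the principal parts of the functions $\Delta_0^{-1}$ at the respective roots, and take a minimal realization of this real rational function. We obtain $G$ and $H$ satisfying (i), and
\begin{align}\label{real}
 \Delta(\lambda)^{-1}=Q(\lambda-G)^{-1}H+B(\lambda),
\end{align}
with $B$ bounded near each root.

By \eqref{real}, $Q(\lambda-G)^{-1}H\Delta(\lambda)$ is bounded near the roots. The same is true with $QG^j$ in place of $Q$, since $(\lambda^j-G^j)(\lambda-G)^{-1}$ is a polynomial. By observability, $(\lambda-G)^{-1}H\Delta(\lambda)$ is bounded near the roots.

Define
$$\Psi(t)=\int_t^\infty e^{(t-s)G}HK(s)\,ds .$$
This has the form of the formal adjoint pairing used in \cite[Subsection 3.2]{MMNM}. By (M1) and $\|e^{sG}\|\le C(1+|s|)^{\nu-1}$, the function $(1+t)^{q-\nu}\Psi(t)$ is integrable. From $\Psi'=G\Psi-HK$ we get
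$$\hat\Psi(\lambda)=(\lambda-G)^{-1}(\Psi(0)-H)+(\lambda-G)^{-1}H\Delta(\lambda).$$
So the first term on the right is a rational function without poles that vanishes at infinity. Hence it is zero, and $\Psi(0)=H$. Together with \eqref{real} this gives
\begin{align}\label{ids}
 (\lambda-G)\hat\Psi=H\Delta,\qquad I=Q\hat\Psi+B\Delta .
\end{align}
It also gives $(\Psi*x)'=Hx+\Psi'*x=Gz+Hp$.

Choose $M$ as above and put $K_1=K-M\Psi$, so that $I-\hat K_1=\Delta+M\hat\Psi$. Suppose that this matrix annihilates a vector $v$ at some $\lambda$. The first identity in \eqref{ids} gives $(\lambda-G+HM)\hat\Psi(\lambda)v=0$. Hence $\hat\Psi(\lambda)v=0$, and then $\Delta(\lambda)v=0$. If $\lambda$ is not a root, $v=0$. Near a root, the second identity gives
$$|v|\le C\big(|\hat\Psi v|+|\Delta v|\big).$$
This persists at the root by continuity, so again $v=0$.

The Paley--Wiener theorem now provides $R$. Since $x-K_1*x=Mz+p$, (ii) follows.

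For (iii), let $(\tilde z,\tilde p)$ be the pair associated with $x=\cR(Mz+p)$. Then $M\tilde z+\tilde p=Mz+p$, so $(z-\tilde z)'=(G-HM)(z-\tilde z)$. The only solution of this equation that is bounded on $\R^-$ is zero. Hence $\tilde z=z$ and $\tilde p=p$.
\end{proof}

\end{document}
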